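\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cU}{{\cal U}}
\newcommand{\rh}{\hat r}
\newcommand{\dL}{\partial_L}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\claim}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\medskip\noindent\textit{Proof.}\ }

\begin{document}
\title{Convergence of the gravitational singular field at second and higher orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-force analysis splits the metric perturbation of a small mass $m$ into a singular field and a regular remainder. Beyond first order in $m$, the singular field has been available only as a formal series in the distance $r$ from the world line. We prove that on an analytic vacuum background, such as Kerr, the series converges at every order in $m$. For an analytic regular field and analytic multipole moments given on a fixed domain, it does so in one tube whose radius is independent of the order. The sum is a polynomial in $r$, $1/r$ and $\ln r$ with analytic coefficients, and it satisfies the Lorenz gauge condition and the perturbed Einstein equation exactly. The $n$th-order field grows no faster than a fixed power of $n!$ if the same is true of these data. A suitable truncation in $m$ then satisfies the full nonlinear vacuum equation in the buffer zone with an error that is exponentially small in a power of $r/m$. Finally, if the initial data and the moments are analytic, the regular remainder of the retarded field is an analytic, source-free perturbation at each order.
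\end{abstract}
\maketitle

\section{Overview}

Second-order self-force calculations now provide waveforms for binaries with a small mass ratio \cite{Wardell}. They begin by removing a field that is singular on the world line of the small mass $m$. What is removed in practice is the first few terms of a series in the distance $r$ from that world line. At first order these terms approximate a known function, the singular field of Detweiler and Whiting \cite{DW}. At higher orders only the series has been known.

Habisohn \cite{Habisohn} developed second-order perturbation theory without sources, and Rosenthal \cite{Rosenthal} introduced a point mass into it. Detweiler \cite{Det} wrote down a wave equation for the second-order retarded field and argued that subtracting a singular field leaves a source-free perturbation, in which $m$ moves on a geodesic. He assumed that the singular field exists as a local solution of the Einstein equation, and he noted that usually only an asymptotic approximation to it would be available.

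Pound \cite{Pound12a,Pound17} and Gralla \cite{Gralla} derived the second-order equation of motion from matched asymptotic expansions. The work closest to ours is Ref.~\cite{Pound12b}, where Pound defines singular and regular fields at every order in $m$ as formal series in $r$ and $\ln r$. The leading terms are known explicitly \cite{Pound12b,PM,UP}. Upton and Pound \cite{UP}, and recently Musaeus, Pound and Upton \cite{MPU}, have justified Detweiler's distributional source from these terms. Hintz \cite{Hintz} has constructed vacuum spacetimes that contain a small black hole and admit asymptotic expansions to all orders. Harte and collaborators \cite{Harte,HBF} define effective fields nonperturbatively for extended material bodies, but Harte's effective metric is not a vacuum solution. We know of no proof that the series for the nonlinear singular field converges, and of no bound on its growth with the order in $m$.

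We supply both for analytic backgrounds. The $n$th-order singular field is
\begin{equation}
 h^{nS}_{ab}=\frac{1}{r^{3n-2}}\sum_{j=0}^{n-1}\left(A^{nj}_{ab}+rB^{nj}_{ab}\right)(\ln r)^j ,
\label{main}
\end{equation}
where $A^{nj}$ and $B^{nj}$ are analytic on and near the world line, in a tube that is the same for every $n$. Detweiler's decomposition thus holds as an identity between functions, at his order and at all higher ones. Convergence matters here because an asymptotic series does not determine a function. Any other way of turning the series into an exact solution involves arbitrary choices.

Section \ref{einstein} sets out the field equations. Section \ref{wave} solves the wave equation near the world line, and Section \ref{gauge} imposes the gauge condition. The main result, Theorem 1, is in Section \ref{allorders}. It is specialized to second order in Section \ref{second} and applied to the retarded field in Section \ref{retarded}. Section \ref{practical} treats truncation, in $r$ and in $m$. The estimates are proved in Appendix \ref{norms}.

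Several ingredients are borrowed. The formal recursion is Pound's. Restoring the gauge by adding a homogeneous solution is the strategy of Blanchet and Damour \cite{BD}. Convergence ultimately holds because the complex surface $r^2=0$ is characteristic, as in Hadamard's construction of the elementary solution \cite{Hadamard}. Ebenfelt and Render \cite{ER} studied analytic solutions with data on such cones, and we control time derivatives with Nagumo's norms \cite{Nagumo}. The new ingredients are a norm in which the recursion contracts uniformly in the strength of the singularity, and a convergent solution of the gauge condition.

\subsection*{Notation and conventions}

The background $g^0_{ab}$ is a real analytic vacuum metric. It raises and lowers the indices $a,b,c,d$, and $\nabla_a$ is its derivative operator. We expand about a fixed timelike geodesic $\gamma_0$, as in Refs.~\cite{Det,GW}, so a displacement of the body appears as a mass dipole. Components refer to Fermi normal coordinates $(t,x^i)$ on $\gamma_0$. Lengths are in units of the background curvature scale, and
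\[
 r^2=x^ix^i,\qquad \rh_a=\nabla_a r,\qquad L=\ln r,\qquad v=\sqrt{-g^0}.
\]
In these coordinates $g^0_{ab}=\eta_{ab}+O(r^2)$, and the Gauss lemma gives
\begin{equation}
 (g^0)^{ij}x^j=x^i,\qquad (g^0)^{tj}x^j=0 .
\label{gauss}
\end{equation}

Fix a compact interval $I$ of proper time containing $t=0$. Let $\Omega$ be the set of complex $t$ at distance less than $\delta$ from $I$, and let $\cU=\Omega\times\{x\in\mathbb C^3:|x^i|<R\}$. We choose $\delta,R\le1$ so that $g^0$, its inverse, $v^{\pm1}$ and their first two derivatives are bounded and holomorphic on $\cU$. The letter $C$ denotes a constant that depends only on these bounds, $\delta$, $R$ and the length of $I$. It may change from line to line.

Powers of the mass are shown explicitly, $h=\sum_{k\ge1}m^kh^k$. A bar denotes trace reversal, and $(\nabla\cdot\chi)^b=\nabla_a\chi^{ab}$. The norm $\|\cdot\|_{L^2}$ refers to the unit sphere with total measure one.

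\section{Expansion of the Einstein tensor}
\label{einstein}

Write $G_{ab}(g^0+h)=\sum_{j\ge1}G^{(j)}_{ab}(h)$, with $G^{(j)}$ of degree $j$ in $h$. With $Z=\nabla\cdot\bar h$, the linear term is
\begin{equation}
 2G^{(1)}_{ab}(h)=-E\bar h_{ab}+2\nabla_{(a}Z_{b)}-g^0_{ab}\nabla^cZ_c ,\qquad
 E\bar h_{ab}\equiv\Box\bar h_{ab}+2R_a{}^c{}_b{}^d\,\bar h_{cd}.
\end{equation}
The linearized Bianchi identity says that, for any symmetric $\chi^{ab}$,
\begin{equation}
 \nabla\cdot(E\chi)=\Box(\nabla\cdot\chi).
\label{commute}
\end{equation}

Let $\cN^k(h)$ be the coefficient of $m^k$ in $\sum_{j\ge2}G^{(j)}(h)$. It involves only $h^1,\dots,h^{k-1}$. The vacuum equation at order $k$ is
\begin{equation}
 G^{(1)}(h^k)=-\cN^k(h).
\label{hierarchy}
\end{equation}
For $k=2$ this is Detweiler's wave equation away from $\gamma_0$. If \Eq{hierarchy} holds at all lower orders, the Einstein tensor of $g^0+\sum_{j<k}m^jh^j$ is $m^k\cN^k+O(m^{k+1})$. Its Bianchi identity then gives $\nabla\cdot\cN^k=0$.

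Suppose that the regular field $h^R$ solves \Eq{hierarchy} everywhere near $\gamma_0$. Then $h^R+h^S$ solves it for $r>0$ provided that
\begin{equation}
 E\bar h^{kS}=\cS^k\equiv2\cN^k(h^R+h^S)-2\cN^k(h^R),\qquad \nabla\cdot\bar h^{kS}=0 .
\label{singular}
\end{equation}
The source $\cS^k$ is conserved whenever these equations hold at lower orders.

\section{The wave equation near the world line}
\label{wave}

By a \textit{series} we mean a formal sum
\begin{equation}
 f=\sum_{s\in\mathbb Z}\sum_{\ell\ge0}r^sf_{s\ell}(t,\rh,L),
\label{series}
\end{equation}
in which each component of $f_{s\ell}$ is a spherical harmonic of degree $\ell$ and a polynomial in $L$. Each term carries the labels
\[
 \kappa=s-\ell,\qquad \sigma=s+\ell+1 .
\]
We require $\kappa$ to be bounded below and the degree in $L$ to be bounded above. A term is \textit{even} or \textit{odd} according to the parity of $\kappa$. It is a polynomial in $x^i$ exactly when it is free of $L$ and $\kappa$ is even and nonnegative. In a product, the value of $\kappa$ is at least the sum of those of the factors and has the same parity as that sum.

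The flat spatial Laplacian acts on a term by
\begin{equation}
 \Delta(r^su)=r^{s-2}(\kappa+\dL)(\sigma+\dL)u .
\end{equation}
Its kernel consists of the $L$-independent terms with $\kappa=0$ or $\sigma=0$. We call this part of $f$ its \textit{data}. The even data are the harmonic polynomials $r^\ell Y_\ell$. The odd data are the \textit{multipoles} $r^{-\ell-1}Y_\ell$.

Since $\kappa+\sigma$ is odd, at most one of the two labels vanishes. Define
\begin{equation}
 \Delta^{-1}(r^{s-2}u)=r^s(\kappa+\dL)^{-1}(\sigma+\dL)^{-1}u ,
\end{equation}
where $\kappa$ and $\sigma$ are the labels of the result. A factor with a nonzero label is inverted on polynomials in $L$. A factor with a zero label is inverted by $\int_0^LdL$, applied last. The result has no data.

Let $\cP=\Delta+Q$ be either $E$, acting on the components $\chi^{ab}$, or $\Box$, acting on the components $Z^a$. Appendix \ref{identities} shows that, because of \Eq{gauss}, $Q$ is a sum of terms of two kinds,
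\begin{equation}
 \text{(I)}\quad c_\lambda(t)\,x^\lambda\,YY',\qquad\qquad \text{(II)}\quad c_\lambda(t)\,x^\lambda\,\partial_i .
\label{kinds}
\end{equation}
Here $\lambda$ is a multi-index, and the matrices $c_\lambda$ obey $\sup_\Omega|c_\lambda|\le CR^{-|\lambda|}$. Each of $Y,Y'$ is $1$, $\partial_t$ or a rotation generator $J_i=\epsilon_{ijk}x^j\partial_k$.

The operators $Y$ do not change the labels. Multiplication by $x^i$ produces two pieces, one with $\kappa$ raised by 2 and one with $\sigma$ raised by 2. A spatial derivative gives
\begin{equation}
 \partial_i(r^su)=r^{s-1}\left[(\kappa+\dL)(\rh^iu)_{\ell+1}+(\sigma+\dL)(\rh^iu)_{\ell-1}\right],
\label{deriv}
\end{equation}
where the subscripts denote harmonic projections. The first piece has $\kappa$ lowered by 2, and the second has $\sigma$ lowered by 2. Finally, $\Delta^{-1}$ raises both labels by 2. We conclude:

\begin{quote}
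$(*)$ The operator $\Delta^{-1}Q$ raises $s$ and preserves parity. It never lowers $\kappa$ or $\sigma$. It leaves $\kappa$ unchanged only in a piece that carries the factor $\kappa+\dL$, and likewise for $\sigma$.
\end{quote}

\noindent Because $s$ is raised, we may define
\begin{equation}
 \cH=\sum_{j\ge0}(-\Delta^{-1}Q)^j,\qquad \cG=\cH\Delta^{-1}.
\end{equation}

\claim{Lemma 1} \textit{The unique series that solves $\cP f=\cS$ and has data $f_0$ is $f=\cG\cS+\cH f_0$. The operator $\cG$ raises the lowest values of $s$, $\kappa$ and $\sigma$ by at least 2, and it raises the degree in $L$ by at most one. Every solution of $\cP f=0$ is free of $L$. Its even part is a Taylor series, and its odd part has $\sigma\ge0$.}

\pf The equation and the data together are equivalent to $f=f_0+\Delta^{-1}(\cS-Qf)$, which gives the formula. Now follow one term through repeated applications of $\Delta^{-1}Q$. Let $\nu$ be whichever of $\kappa$ and $\sigma$ is an even number. Only $\nu$ can vanish, and by $(*)$ it never decreases. The degree in $L$ rises when $\nu$ reaches zero from below, which happens at most once. If $\nu$ remains zero, the integration is preceded by $\dL$ and the degree does not rise. Data start at $\nu=0$ with no $L$, so every piece that would remain at $\nu=0$ is annihilated and no logarithm arises.

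\medskip
So far everything is algebraic, and smooth dependence on $t$ would suffice. Convergence comes from the next lemma, which is proved in Appendix \ref{norms}. In it, $f_{\ge s_0}$ denotes the part of $f$ with $s\ge s_0$.

\claim{Lemma 2} \textit{There is a radius $r_0>0$, depending only on $\delta$, $R$ and the bounds on $g^0$, with the following property. For each integer $M\ge3$ there are norms $\|\cdot\|_N$, $N=0,\dots,M$, on series with $\kappa\ge-N$ that are holomorphic in $t\in\Omega$. The statements below hold whenever all subscripts and all degrees in $L$ are at most $M$. Their constants do not depend on $N$ or $M$.}

\textit{(a) $\|f\|_{N+1}\le\|f\|_N$ and $\|ff'\|_{N+N'+2}\le C\|f\|_N\|f'\|_{N'}$. A function holomorphic on $\cU$ has $\|f\|_0\le C\sup_{\cU}|f|$. A sum of multipoles $y=\sum_{\ell<k}r^{-\ell-1}y_\ell$ has $\|y\|_{2k-1}\le\sum_\ell\sup_\Omega\|y_\ell\|_{L^2}$.}

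\textit{(b) Call a linear map $T$ \emph{tame} if $\|Tf\|_{N+c}\le C\|f\|_N$ for a pure number $c$. Partial derivatives are tame with $c=2$. Also tame are multiplication by $r^{\pm1}$ or $L$, division of terms by nonzero integers, omission of terms, extraction of the coefficient of $L$, and the operators $\cG$ and $\cH$.}

\textit{(c) If $\|f\|_N$ is finite, the series converges for $t\in I$ and $0<r\le r_0$, and it may be differentiated term by term. If its degree in $L$ is $j$, then}
\begin{equation}
 |f_{\ge s_0}|\le(CM)^{6M}\|f\|_N\,(r/r_0)^{s_0}(1+|\ln r|)^j .
\label{pointwise}
\end{equation}
\textit{If in addition $f$ is a Taylor series, its sum is analytic throughout the tube $r\le r_0$.}

\section{The gauge condition}
\label{gauge}

If $\cS$ is conserved and $E\psi=\cS$, then $Z=\nabla\cdot\psi$ solves $\Box Z=0$ by \Eq{commute}. In general $Z$ does not vanish, and it has infinitely many terms. We remove all of them at once.

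\claim{Lemma 3} \textit{There is a tame, parity-preserving map $\cC$, defined on series with $\Box Z=0$, such that}
\begin{equation}
 E\,\cC Z=0,\qquad \nabla\cdot\cC Z=Z .
\end{equation}
\textit{If $Z$ has $s\ge s_1$, then $\cC Z$ has $s\ge\min(s_1+1,-2)$. If $Z$ is even, then $\cC Z$ is a Taylor series with $s\ge s_1+1$.}

\pf The idea is to obtain $\cC Z$ as the coefficient of a logarithm. By Lemma 1, $Z$ is free of $L$. Hence so is
\begin{equation}
 F=\Box(LZ),
\end{equation}
which has $s\ge s_1-2$.

We first solve $\nabla\cdot K=F$, up to an error, by radial integration. Put $K^{ab}=2\rh^{(a}X^{b)}+\phi\,\rh^a\rh^b$ with $\rh^aX_a=0$. The field $\rh^a$ is a geodesic unit gradient, so
\[
 \nabla_aK^a{}_b=(\nabla_a\rh^a)X_b+\pounds_{\rh}X_b+\rh_b\left[\nabla_aX^a+\nabla_a(\phi\rh^a)\right].
\]
Here $\nabla_a\rh^a=\partial_r\ln(r^2v)$, $\pounds_{\rh}X_t=\partial_rX_t$ and $\pounds_{\rh}X_i=\partial_rX_i+X_i/r$. We therefore take
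\begin{align}
 X_t&=\frac1{r^2v}\int r^2v\,F_t\,dr,\qquad
 X_i=\frac1{r^3v}\int r^3v\,(F_i-\rh_i\rh^jF_j)\,dr,\nonumber\\
 \phi&=\frac1{r^2v}\int r^2v\,(\rh^jF_j-\nabla_aX^a)\,dr .
\end{align}
The integrals are taken term by term, and any term in $r^{-1}$ is discarded. Then $K$ is free of $L$, has the parity of $Z$, and has $s\ge s_1-1$. The error $F'=F-\nabla\cdot K$ consists of the discarded terms divided by $r^2v$ or $r^3v$, so it has $s\ge-4$. If $Z$ is even, it is a Taylor series. In that case the integrands have $s\ge0$, and $F'=0$.

By Lemma 1, $\cG K=\psi_0+L\chi$ with $\psi_0$ and $\chi$ free of $L$. The coefficient of $L$ in $E\,\cG K=K$ gives $E\chi=0$. By \Eq{commute},
\[
 \Box\left(LZ-\nabla\cdot\cG K\right)=F' .
\]
Homogeneous solutions contain no $L$. It follows that $Z'\equiv Z-\nabla\cdot\chi$ is the coefficient of $L$ in $\cG F'$. For even $Z$ this vanishes, and we set $\cC Z=\chi$.

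For odd $Z$, the remainder $Z'$ is an odd homogeneous solution with $s\ge-2$. Its data are therefore
\[
 z^a(t)\,r^{-1}+z^{aj}(t)\,\partial_jr^{-1}.
\]
We match them with $\nabla\cdot\cH y$, where
\begin{equation}
 y^{tt}=(\mu-D^i\partial_i)r^{-1},\qquad y^{ti}=(p^i+S^{ij}\partial_j)r^{-1},\qquad y^{ij}=\Theta^{ij}r^{-1},
\label{lowmoments}
\end{equation}
with $S^{ij}$ antisymmetric and $\Theta^{ij}$ symmetric.

Since $g^0=\eta+O(r^2)$, curvature first enters $\nabla\cdot\cH y$ at $s=-1$. There it multiplies only the undifferentiated coefficients $D$ and $S$. The flat-space $\partial_t^2$ corrections in $\cH y$ contribute to the divergence at $s\le-1$ only through $\ddot S^{ij}\partial_i\partial_jr$, which is zero. The data of $\nabla\cdot\cH y$ thus agree with those of $Z'$ if
\begin{equation}
 \dot\mu+b^t(D,S)=z^t,\qquad p^i-\dot D^i=z^{ti},\qquad \dot p^i+b^i(D,S)=z^i,\qquad \dot S^{ij}+\Theta^{ij}=z^{ij},
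\label{ode}
\end{equation}
where $b^a$ is linear in $D$ and $S$, with curvature components as coefficients. The symmetric part of the last equation fixes $\Theta$. The rest is a linear system of ordinary differential equations for $(\mu,D,p,S)$, which we solve with zero values at $t=0$. By uniqueness in Lemma 1, $\nabla\cdot\cH y=Z'$. We set $\cC Z=\chi+\cH y$.

The map $Z'\mapsto y$ is shown to be tame at the end of Appendix \ref{norms}. The rest of the construction is a fixed finite sequence of operations covered by Lemma 2(a,b), so $\cC$ is tame.

\section{The singular field at every order}
\label{allorders}

The construction takes two inputs.

The first is a regular field. This is a sequence $h^{kR}$ of bounded holomorphic tensors on $\cU$ that solve \Eq{hierarchy}. It may be zero.

The second describes the body. It is a sequence of multipole sums $y^k=\sum_{\ell<k}r^{-\ell-1}y^k_\ell$, with coefficients bounded and holomorphic on $\Omega$. The first of these is $(y^1)^{ab}=4\delta^a_t\delta^b_t/r$. The others are arbitrary. For example, the spin enters through $y^2$ and the quadrupole moments through $y^3$. We measure the size of the inputs by
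\[
 H_k=\sup_{\cU}|h^{kR}|+\sum_\ell\sup_\Omega\|y^k_\ell\|_{L^2}.
\]

Define recursively
\begin{equation}
 \psi^k=\cG\cS^k+\cH y^k,\qquad \bar h^{kS}=\psi^k-\cC(\nabla\cdot\psi^k).
\label{recursion}
\end{equation}
The only step that is not local in time is \Eq{ode}, which evolves the body's mass, position, momentum and spin. No boundary condition is used.

\claim{Theorem 1} \textit{Let $r_0$ be the radius of Lemma 2. For every $n\ge1$ the following hold.}

\textit{(i) The series $h^{nS}$ contains no power below $r^{-n}$ and converges for $t\in I$, $0<r\le r_0$. Its sum has the form of \Eq{main}, with $A^{nj}$ and $B^{nj}$ analytic for $r\le r_0$.}

\textit{(ii) The sum is in the Lorenz gauge, and $h^R+h^S$ satisfies \Eq{hierarchy} exactly for $0<r\le r_0$.}

\textit{(iii) There is a pure number $\theta$ with this property. If $H\ge1$ and $H_k\le H^k$ for all $k\le n$, then}
\begin{equation}
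 r^j\left|\partial^jh^{nS}_{\ge s_0}\right|\le\left(CHn^\theta\right)^n(r/r_0)^{s_0}(1+|\ln r|)^{n-1}
\label{bound}
\end{equation}
\textit{for $j=0,1,2$ and all $s_0\ge-n$. Here $C$ does not depend on $n$, $s_0$ or the inputs.}

\pf \textit{Formal solution.} For $k=1$ the source vanishes. The multipole $y^1$ is of the form (\ref{lowmoments}) and satisfies \Eq{ode} with $z=0$. Hence $\nabla\cdot\cH y^1=0$ and $\bar h^{1S}=\cH y^1$.

For $k\ge2$, suppose that \Eq{singular} holds at lower orders. Then $\cS^k$ is conserved, so $\Box(\nabla\cdot\psi^k)=0$. Lemma 3 gives \Eq{singular} at order $k$.

We claim that $h^{kS}$ has
\begin{equation}
 s\ge-k,\qquad \kappa\ge2-3k,\qquad \text{degree in }L\le k-1 .
\label{count}
\end{equation}
This is true for $k=1$, and $h^{kR}$ obeys the same bounds. Each term of $\cS^k$ is a product of at least two lower-order fields, whose orders sum to $k$, with at most two derivatives. By \Eq{deriv}, a derivative lowers $s$ by at most 1 and $\kappa$ by at most 2. So $\cS^k$ has $s\ge-k-2$, $\kappa\ge-3k$ and degree at most $k-2$. Lemma 1 then gives \Eq{count} for $\cG\cS^k$.

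The other terms in \Eq{recursion} are homogeneous solutions with $s\ge-k$. By Lemma 1 they are free of $L$, and each of their terms has $\kappa\ge0$ or $\sigma\ge0$. Hence they have $\kappa\ge1-2k$, which proves the claim. It follows that each coefficient of $L^j$ in $r^{3k-2}h^{kS}$ is a Taylor series plus $r$ times a Taylor series.

\textit{Estimates.} Expand the inverse metric in a geometric series. This writes $G^{(j)}$ as a sum of at most $C^j$ monomials. Each is a coefficient bounded by $C^j$ on $\cU$, times $j$ components of $h$, with at most two derivatives in all. By Lemma 2, forming such a monomial raises the sum of the subscripts $N$ by at most $2j+4$.

The passage from $\cS^k$ and $y^k$ to $h^{kS}$ is tame, with some shift $c_1$. Choose
\[
 c=c_1+8,\qquad N_k=c(2k-1),\qquad M=2cn .
\]
If $k_1+\dots+k_j=k$ and $j\ge2$, then
\[
 N_{k_1}+\dots+N_{k_j}+2j+4+c_1=N_k-c(j-1)+2j+4+c_1\le N_k .
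\]
Also $2k-1+c_1\le N_k$, and no degree in $L$ exceeds $n+1\le M$. Therefore the numbers $u_k=\|h^{kS}\|_{N_k}+\|h^{kR}\|_{N_k}$ satisfy, for $k\le n$,
\begin{equation}
 u_k\le CH^k+\sum_{j\ge2}C^j\sum_{k_1+\dots+k_j=k}u_{k_1}\cdots u_{k_j}.
\end{equation}
So $u_k/H^k$ is at most the $k$th Taylor coefficient of the solution of
\[
 U=\frac{Cz}{1-z}+\frac{C^2U^2}{1-CU},\qquad U(0)=0 .
\]
This solution is analytic at $z=0$ by the implicit function theorem. Hence $u_n\le(CH)^n$, with a new $C$ that is independent of $n$.

Since $N_n+4\le M$, we may apply \Eq{pointwise} to $h^{nS}_{\ge s_0}$ and its first two derivatives. This gives \Eq{bound} with $\theta=12c$.

For any given inputs and any $n$, a suitable $H$ exists. Neither the series nor $r_0$ depends on $M$. Lemma 2(c) therefore gives (i), and it turns the formal identities (\ref{singular}) into (ii).

\section{Second-order self-force}
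\label{second}

At first order Theorem 1 gives $h^{1S}=U_{ab}/r$ with $U_{ab}$ analytic, and this is the field of Detweiler and Whiting. To see this, use the Morse lemma to write the squared geodesic distance from a field point to the points of $\gamma_0$ as $r^2-\zeta^2$, with $\zeta$ an analytic parameter along $\gamma_0$. The Hadamard form of their Green function then gives a field
\[
 \frac{a(r)+a(-r)}{r}+\int_{-r}^{r}b(\zeta)\,d\zeta ,
\]
with $a$ and $b$ analytic in $\zeta$ and in the field point. This is an analytic function divided by $r$. It is thus an odd homogeneous solution with data $y^1$, and Lemma 1 identifies it with $h^{1S}$.

At second order, parity separates the source. Its even part is $2G^{(2)}(h^{1S})$, and its odd part is the cross term between $h^{1S}$ and $h^{1R}$. The result is
\begin{equation}
 h^{2S}_{ab}=\underbrace{\frac{A_{ab}}{r^4}+V_{ab}\ln r}_{\text{even}}+\underbrace{\frac{B_{ab}}{r^3}}_{\text{odd}} ,
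\label{h2}
\end{equation}
with $A$, $B$ and $V$ analytic.

The odd part has no logarithm. Indeed, by \Eq{deriv}, derivatives preserve the class of $L$-free series with $\sigma\ge0$. The cross term lies in this class, so $\cG$ applied to it never meets $\sigma=0$. The coefficient of $L$ in \Eq{singular} gives $E\bar V=0$ and $\nabla\cdot\bar V=0$. By Lemma 1, $V$ is a Taylor series, and it is an exact linear vacuum perturbation.

The even part of \Eq{h2} is the field that Detweiler calls $h^{2S}$. It solves his equation $G^{(1)}(h^{2S})=-G^{(2)}(h^{1S})$ for $r>0$, and it depends only on $g^0$ and $\gamma_0$. The odd part plays the role of his $h^{2S\dagger}$ and includes the dipole that displaces the world line.

The correction $\cC$ does not alter the known self-force. The odd part of \Eq{h2} contains no polynomial terms, so only the even part can affect $h^{2R}$. Let $Z$ be the even part of $\nabla\cdot\psi^2$, which is a Taylor series. By rotational covariance and dimensional analysis, its value on $\gamma_0$ consists of a scalar and a three-vector that are linear in $\nabla_eR_{abcd}$. In vacuum that tensor contains only $\ell=2$ and $\ell=3$ parts. Hence $Z=O(r)$, and Lemma 3 gives $\cC Z=O(r^2)$.

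Through order $r$, then, the even part of $h^{2S}$ is the solution with no $r^\ell Y_\ell$ terms, which is the prescription of Ref.~\cite{Pound12b}. The two definitions of $h^{2R}$ have the same value and gradient on $\gamma_0$. These are the only parts of $h^{2R}$ that enter the second-order geodesic equation \cite{Pound12a,Pound17}.

\section{The retarded field}
\label{retarded}

Theorem 1 takes an analytic regular field as input. In a physical problem that field is determined by initial data, so its analyticity has to be proved.

Let the background be globally hyperbolic and foliated by analytic spacelike Cauchy surfaces $\Sigma_T$, with $\gamma_0$ crossing $\Sigma_0$ at $t=0$. Let $h^1,\dots,h^n$ be smooth Lorenz-gauge solutions of \Eq{hierarchy} away from $\gamma_0$. As in matched asymptotic expansions, suppose that each $\bar h^k$ has an asymptotic expansion of the form (\ref{series}) with $s\ge-k$, which may be differentiated term by term. Let $y^k$ be its multipole data, with $y^1$ as before. Starting from $k=1$, define $h^{kS}$ by \Eq{recursion} and put $h^{kR}=h^k-h^{kS}$.

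\claim{Theorem 2} \textit{Suppose that each $y^k$ is analytic in $t$. Suppose also that the fields are initially analytic: $h^k$ near $\Sigma_0\setminus\gamma_0$, and $h^{kR}$ near $\Sigma_0\cap\gamma_0$. Then, to the future of $\Sigma_0$, every $h^{kR}$ is analytic in a neighborhood of $\gamma_0$ and solves the source-free equation (\ref{hierarchy}) there, including on $\gamma_0$. The expansion of $h^k$ converges to $h^k$ in a tube about each compact segment of $\gamma_0$.}

\pf We use induction on $k$, including the statement that $h^k$ is analytic away from $\gamma_0$. The lower-order regular fields are analytic, so Theorem 1 supplies $\psi^k$ and $h^{kS}$ in a tube about any given compact segment.

The expansion of $\bar h^k-\psi^k$ solves $Ef=2\cN^k(h^R)$ and has no multipole data. The source is a Taylor series, so by Lemma 1 this expansion is a Taylor series. Hence $\bar h^k-\psi^k$ is smooth across $\gamma_0$. Since $\nabla\cdot\bar h^k=0$, the divergence $\nabla\cdot\psi^k$ is smooth and therefore even. By Lemma 3, its image under $\cC$ is analytic. So $h^{kR}$ is smooth, and it satisfies
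\[
 E\bar h^{kR}=2\cN^k(h^R),\qquad \nabla\cdot\bar h^{kR}=0
\]
throughout the tube.

We now use the standard regularity theorem for linear wave systems with analytic coefficients \cite{Mizohata}. A smooth solution is analytic at a point $x$ if its source is analytic on $J^-(x)\cap J^+(\Sigma_T)$ and its Cauchy data are analytic on $J^-(x)\cap\Sigma_T$.

Fix a point $x_*$ in the future of $\Sigma_0$. The set $J^-(x_*)\cap J^+(\Sigma_0)$ is compact. So there is an $\epsilon>0$ such that, for every $x$ in this set with $T\le T(x)\le T+\epsilon$ and $T\ge0$, the region $J^-(x)\cap J^+(\Sigma_T)$ either lies in the tube or misses $\gamma_0$. In the first case we apply the regularity theorem to $h^{kR}$, and in the second to $h^k$. On the punctured tube, analyticity of one is equivalent to analyticity of the other, because $h^{kS}$ is analytic there. Finitely many steps of size $\epsilon$ reach $x_*$. Convergence of the expansion of $h^k=h^{kR}+h^{kS}$ then follows from Theorem 1.

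\medskip
The tube in Theorem 2 may shrink with $k$, because the domains of the regular fields may shrink.

For a circular orbit in Kerr, \Eq{h2} needs no hypothesis on the initial data. Suppose that $h^1$ is invariant under the helical Killing field tangent to $\gamma_0$. Then $h^{1R}$ is also invariant, and it is smooth by the first part of the proof. The Killing field is timelike near $\gamma_0$, so $E$ is elliptic on invariant fields there. Thus $h^{1R}$ is analytic, and Theorem 1 applies at second order.

\section{Practical concerns}
\label{practical}

A numerical calculation keeps only the terms with $s<s_0$. The residual field then differs from $h^{nR}$ by $h^{nS}_{\ge s_0}$, and its effective source differs from the source-free one by $G^{(1)}(h^{nS}_{\ge s_0})$. By \Eq{bound}, both errors decrease geometrically with $s_0$ in any tube of radius less than $r_0$. Adding terms therefore improves the accuracy at fixed $r$, as well as the differentiability at $r=0$.

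The radius $r_0$ does not depend on the length of $I$. On a bound Kerr geodesic, the Fermi frames range over a compact set up to time translation, so $\delta$, $R$ and the bounds on $g^0$ can be chosen uniformly. One radius then serves for $h^{1S}$ and the even part of $h^{2S}$ along the whole orbit.

Lemmas 1 and 2 use \Eq{gauss} but not the geodesic equation. With $\cC$ omitted, the proof of Theorem 1(i) therefore applies to an analytic accelerated world line in Fermi--Walker coordinates. It shows that the Lorenz-gauge series of the self-consistent scheme \cite{Pound12b} converge, given analytic moments and an analytic regular field.

Equation (\ref{bound}) also yields a statement about a finite mass. Let $g^{(n)}=g^0+\sum_{k\le n}m^k(h^{kR}+h^{kS})$.

\claim{Corollary} \textit{Suppose that $H_k\le(Ak^{\theta_0})^k$ for all $k$, with $A\ge1$ and $\theta_0\ge0$. Put $\theta'=\theta+\theta_0$. There is a constant $C_1$, depending on $A$ and the background, with the following property. For any $m>0$ and $0<r_1\le r_0$, there is an $n$ such that}
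\begin{equation}
 \left|G_{ab}(g^{(n)})\right|\le\frac{C}{r^2}\exp\left[-\left(\frac{r_1}{e\,C_1m\,(1+|\ln r_1|)}\right)^{1/\theta'}\right]
\label{exp}
\end{equation}
\textit{for $t\in I$ and $r_1\le r\le r_0$.}

\pf Take $n$ to be the integer part of the power that appears in the exponent of \Eq{exp}. If $n=0$, the left side vanishes. Otherwise apply \Eq{bound} at each order $k\le n$, with $s_0=-k$ and $H=An^{\theta_0}$. With Cauchy's estimate for $h^{kR}$, this gives
\[
 r^j|\partial^jh^k|\le\left[CAn^{\theta'}(1+|\ln r|)/r\right]^k,\qquad j\le2 .
\]
Now let $m$ be complex, with $|m|\le m_*=r/[C_1n^{\theta'}(1+|\ln r|)]$. If $C_1$ is large enough, $g^{(n)}$ stays close to $g^0$ and $|G_{ab}|\le C/r^2$. By Theorem 1(ii), $G_{ab}$ has a zero of order $n+1$ at $m=0$. The Schwarz lemma gives $|G_{ab}|\le Cr^{-2}(|m|/m_*)^{n+1}$. Our choice of $n$ makes $m/m_*\le1/e$ for all $r\ge r_1$, and \Eq{exp} follows.

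\medskip
With $r_1=m^{1/2}$, for example, the error is smaller than every power of $m$.

\section{Summary and conclusions}

On an analytic background, the singular field assumed in Ref.~\cite{Det} exists and is the sum of its local series. At second order it is \Eq{h2}, and at order $n$ it is \Eq{main}. The nonlinear iteration does not reduce the radius of convergence. For analytic initial data and moments, subtracting this field from the retarded field leaves an analytic, exactly source-free perturbation.

The results have limits. They assume analyticity and concern the Lorenz gauge. We have not proved that the series in $m$ converges, and we have made no attempt to optimize $r_0$ or $\theta$. The Corollary assumes a growth bound on the inputs. It bounds the Einstein tensor of the truncated metric, which does not by itself bound the distance to an exact solution. The equation of motion has been taken from earlier work.

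\appendix

\section{Norms and estimates}
\label{norms}

This appendix proves Lemma 2.

\subsection*{Definition}

To a term with $\kappa\ge-N$ assign the numbers
\[
 \alpha=\tfrac12(s-\ell+N),\qquad \beta=\tfrac12(s+\ell+N),\qquad q=\alpha+\beta=s+N .
\]
Thus $0\le\alpha\le\beta$, $\ell\le q$, $\kappa=2\alpha-N$ and $\sigma=2\beta-N+1$.

Let $d(t)\le1$ be the distance from $t$ to the boundary of $\Omega$. For $u=\sum_ju_jL^j$ put
\[
 |u|_q=\sup_{t\in\Omega}\,d(t)^q\sum_j(2M)^j\|u_j(t)\|_{L^2}.
\]
This does not increase with $q$. Cauchy's estimate on a disk of radius $d(t)/(q+1)$ gives Nagumo's inequality, $|\partial_tu|_{q+1}\le e(q+1)|u|_q$. The operators $1$ and $J_i$ obey the same bound, since $\ell\le q$.

On polynomials of degree at most $M$, the operator $\dL$ has norm at most $1/2$, and $\int_0^LdL$ has norm at most $2M$. Hence, for integer $\nu$,
\begin{equation}
 \|(\nu+\dL)^{-1}\|\le 2/|\nu|\quad(\nu\ne0),\qquad \|(\nu+\dL)^{-1}\|\le2M\quad(\text{all }\nu).
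\label{inverse}
\end{equation}

With a number $0<\rho\le R/4$ to be fixed below, define
\begin{align}
 \|f\|_N&=\sum_{s,\ell}W_N(\alpha,\beta)\,|f_{s\ell}|_q ,\\
 W_N(\alpha,\beta)&=\rho^q\,(M+q)^{-N}\,w(\alpha,\beta)\,M^{-2\min(\alpha,N)-2\min(\beta,N)},\\
 w(\alpha,\beta)&=\max_{0\le z\le1}z^\alpha(1-z)^\beta .
\end{align}
Each factor has one purpose. The power of $M+q$ absorbs polynomial losses without reducing $\rho$. The function $w$ compensates for the weak smoothing of $\Delta^{-1}$ when $\ell$ is close to $s$. The last factor compensates for the small divisors near $\kappa=0$ and $\sigma=0$.

The function $w$ lies between $2^{-q}$ and 1. It is nonincreasing in each argument and submultiplicative. The maximum is attained at $z=\alpha/q$, so
\begin{equation}
 w(\alpha,\beta)\le\frac{\alpha\beta}{q^2}\,w(\alpha-1,\beta-1)\qquad(\alpha,\beta\ge1).
\label{gain}
\end{equation}
Three properties of $W$ follow.

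(W1) If $N'\ge N$, $\alpha'\ge\alpha$ and $\beta'\ge\beta$, then $W_{N'}(\alpha',\beta')\le(M+q')^{N-N'}W_N(\alpha,\beta)$.

(W2) $W_{N+N'}(\alpha+\alpha',\beta+\beta')\le W_N(\alpha,\beta)\,W_{N'}(\alpha',\beta')$.

(W3) At fixed $q$, lowering $\ell=\beta-\alpha$ does not increase $W_N$. This holds because $\ln W_N$ is then convex and symmetric in $(\alpha,\beta)$.

\subsection*{Elementary operations}

Raising $N$ by one raises $\alpha$ and $\beta$ by $1/2$. So (W1) gives $\|f\|_{N+1}\le\|f\|_N$.

Let $u$ and $u'$ be harmonics of degrees $\ell$ and $\ell'$. Their product has at most $2\ell+1$ harmonic components, of degree at most $\ell+\ell'$. Since $\sup|u|\le\sqrt{2\ell+1}\,\|u\|_{L^2}$, each component has norm at most $\sqrt{2\ell+1}\,\|u\|_{L^2}\|u'\|_{L^2}$. Now use (W2) and (W3), and absorb the factor $(2\ell+1)^{3/2}$ by (W1) with $N$ raised by 2. This proves the product estimate.

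Multiplication by $x^\lambda$ splits a term into at most $2^{|\lambda|}$ pieces, none larger in $L^2$ than the original. So $\|x^\lambda\|_0\le(2\rho)^{|\lambda|}$, and Cauchy's estimate gives the bound for holomorphic functions. The bound for multipoles follows from $W_N\le1$. This proves (a).

For (b), raise $N$ by 2 in the case of a derivative, and by 1 for multiplication by $r^{\pm1}$ or $L$. Then neither $\alpha$ nor $\beta$ decreases, and $q$ increases by at least one for a derivative. The cost of each operation is at most $C(M+q)$, by \Eq{deriv} and Nagumo's inequality, and (W1) absorbs it. Division by nonzero integers, omission of terms and extraction of a coefficient do not increase the norm.

\subsection*{The contraction}

We show that $\|\Delta^{-1}Qf\|_N\le C\rho\|f\|_N$, with $C$ independent of $\rho$, $N$ and $M$.

Consider one piece of $\Delta^{-1}Q$, taking $(\alpha,\beta)$ to $(\alpha',\beta')$. By $(*)$, $\alpha'\ge\alpha$ and $\beta'\ge\beta$. Put
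\[
 \Gamma_\alpha=M^{-2[\min(\alpha',N)-\min(\alpha,N)]}\le1 ,
\]
and define $\Gamma_\beta$ in the same way. The key inequality is
\begin{equation}
 \Gamma_\alpha\,\|(\kappa'+\dL)^{-1}\|\le2/\alpha'\qquad\text{if }\alpha'\ge\alpha+1 .
\label{key}
\end{equation}
If $\alpha'>N$, then $\kappa'>\alpha'$, and \Eq{key} follows from \Eq{inverse}. If $\alpha'\le N$, then $\Gamma_\alpha\le M^{-2}$, and the left side is at most $2/M\le2/\alpha'$. The same argument proves \Eq{key} with $(\beta,\sigma)$ in place of $(\alpha,\kappa)$.

A piece of kind (I) has $\alpha'\ge\alpha+1$, $\beta'\ge\beta+1$ and $q'=q+|\lambda|+2$. The operator $YY'$ costs at most $e^2q'^2$. By \Eq{gain}, the ratio of the weights is at most $\rho^{|\lambda|+2}\Gamma_\alpha\Gamma_\beta\,\alpha'\beta'/q'^2$. With \Eq{key}, the norm of the piece is at most
\begin{equation}
 e^2q'^2\cdot\rho^{|\lambda|+2}\,\frac{\alpha'\beta'}{q'^2}\cdot\frac2{\alpha'}\cdot\frac2{\beta'}\,\sup|c_\lambda|
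 =4e^2\rho^{|\lambda|+2}\sup|c_\lambda| .
\label{kindI}
\end{equation}

A piece of kind (II) has $q'=q+|\lambda|+1$. Suppose that it comes from the first term of \Eq{deriv}. Then $\beta'\ge\beta+1$, and $\alpha'=\alpha+j$ with $0\le j\le|\lambda|$. Since $\kappa=\kappa'-2j$,
\[
 \Gamma_\alpha\,\|(\kappa'+\dL)^{-1}(\kappa+\dL)\|\le1+2j\,\Gamma_\alpha\|(\kappa'+\dL)^{-1}\|\le1+4|\lambda| .
\]
This remains true for $\kappa'=0$, because $\int_0^LdL\,\dL$ has norm at most one. Also $\Gamma_\beta\|(\sigma'+\dL)^{-1}\|\le2$. So the norm of the piece is at most
\[
 2(1+4|\lambda|)\,\rho^{|\lambda|+1}\sup|c_\lambda| .
\]
The second term of \Eq{deriv} is treated in the same way, with $\alpha$ and $\beta$ exchanged.

Each term of \Eq{kinds} gives at most $2^{|\lambda|+1}$ pieces. Since $\sup|c_\lambda|\le CR^{-|\lambda|}$ and $\rho\le R/4$, the sum over $\lambda$ is at most $C\rho$. Fix $\rho$ so that $C\rho\le1/2$ for both $E$ and $\Box$. This choice involves only $R$ and the bounds on $g^0$.

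Then $\cH$ has norm at most 2. Equation (\ref{kindI}) with $\lambda=0$ and $Y=Y'=1$ bounds $\Delta^{-1}$, and hence $\cG$. This completes (b).

\subsection*{Convergence}

Put $r_0=\rho\delta/8$. On $I$ we have $d(t)=\delta$. Also $W_N^{-1}\le(2/\rho)^q(M+q)^NM^{4N}$. Therefore
\[
 |r^sf_{s\ell}|\le\left[\sqrt{2\ell+1}\,(M+q)^N4^{-q}\right]M^{4N}r_0^{-N}\,(r/r_0)^s\,(1+|L|)^j\;W_N|f_{s\ell}|_q .
\]
For $M\ge3$ we have $(1+q/M)^{M+1}\le4^q$, so the bracket is at most $2M^{M+1}$. Summing over $s\ge s_0$ gives \Eq{pointwise}. The factor $4^{-q}$ also dominates the polynomial cost of any fixed number of derivatives, which justifies termwise differentiation.

If $f$ is a Taylor series, its homogeneous part of degree $s$ is bounded on the real unit sphere by a polynomial in $s$ times $[2/\rho\,d(t)]^{s+N}$. By \Eq{complex}, the series converges locally uniformly for complex $x$ with $|x|<\rho\,d(t)/4$. On $I$ this radius is $2r_0$. This proves (c).

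\subsection*{The ordinary differential equations}

It remains to show that the map $Z'\mapsto y$ defined by \Eq{ode} is tame. The domain $\Omega$ is convex, and $d$ is concave with a maximum at $t=0$. So $d\ge d(t)$ along the segment from 0 to $t$. Gronwall's inequality on this segment bounds the coefficients of $y$ by those of $z$ in the norm $|\cdot|_{N-1}$, with a constant independent of $N$ and $M$.

In $\|Z'\|_N$, the coefficients $z$ appear with $q\le N-1$ and $\alpha\le\beta=(N-1)/2$. In $\|y\|_{N+2}$, the coefficients of $y$ appear with $q\ge N$ and $\beta\ge\alpha\ge(N-1)/2$. Property (W1) then gives $\|y\|_{N+2}\le C\|Z'\|_N$.

\section{Two facts about polynomials}
\label{identities}

Let $V^i$ be a polynomial vector field, homogeneous of degree $s$, with $x^iV^i=0$. Then
\[
 x\times(\nabla\times V)=\nabla(x\cdot V)-V-(x\cdot\nabla)V=-(s+1)V ,
\]
where $\nabla$ is the flat gradient. Thus $V=x\times V'$ with $V'=-(\nabla\times V)/(s+1)$. By \Eq{gauss} this applies to each homogeneous part of $(g^0)^{ti}$. So $(g^0)^{ti}\partial_i$ is a combination of the $J_i$ with analytic coefficients.

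It also applies to the first index of $k^{ij}=(g^0)^{ij}-\delta^{ij}$. The resulting tensor is still transverse on its second index, because $k$ is symmetric:
\[
 \epsilon_{lpq}(\partial_pk^{qj})x^j=-\epsilon_{lpq}k^{qp}=0 .
\]
We may therefore apply it again. This shows that $k^{ij}\partial_i\partial_j$ is a combination of the $J_iJ_j$ with analytic coefficients, plus terms of first order. Each step changes the size of the Taylor coefficients by at most a constant factor. This proves \Eq{kinds}.

Next let $P$ be a homogeneous polynomial of degree $s$, and let $a$ and $b$ be real vectors. The function $P(a\cos\varphi+b\sin\varphi)$ is a trigonometric polynomial whose coefficient of $e^{-is\varphi}$ is $2^{-s}P(a+ib)$. Since $|a\cos\varphi+b\sin\varphi|\le|a+ib|$, it follows that for complex $x$
\begin{equation}
 |P(x)|\le(2|x|)^s\sup_{S^2}|P| .
\label{complex}
\end{equation}

\end{document}
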